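\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Locally-periodic fibre systems and effective fronts]{Locally-periodic fibre systems and effective fronts of continuous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The effective front of a periodic medium is the convex body that describes the large-time spreading of a front with oscillating normal speed. We determine which polytopes are effective fronts of continuous media in every dimension $n\ge3$. They are exactly the centrally symmetric ones in which each vertex lies in a rational hyperplane. More generally, the associated stable norm can be made to agree with an arbitrary norm on finitely many rational hyperplanes. The media are built from a hierarchy of approximations, in which the direction of a fibre is frozen on a mesoscopic scale and different fibres are separated on an intermediate scale.
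\end{abstract}

\section{Introduction}

Flames, excitation waves in fibrous tissue and first arrivals in composites are modelled by fronts whose normal speed oscillates on a small scale. In a periodic medium, a front started from a point approaches, after rescaling, the boundary of a convex body, called the effective front, \cite{LPV,Tran}. In geometric terms this body is the unit ball of the stable norm of a conformally flat metric on the torus. The realization problem asks which convex bodies arise in this way, \cite{JTY,TY}. Its standard setting is that of continuous speeds.

Most known results concern polytopes. Hedlund's example of thin fast tubes in a three-dimensional torus, \cite{Hedlund}, was extended in \cite{BB,Jotz,JTY}. For $n\ge3$, every centrally symmetric polytope whose vertices have rational directions is the effective front of a smooth medium. Restrictions appear at totally irrational directions, that is, directions contained in no rational hyperplane. For smooth metrics in the plane the stable norm is differentiable in these directions, \cite{Bangert}. Burago, Ivanov and Kleiner proved that for sufficiently smooth metrics in any dimension such a direction is never a vertex, \cite{BIK}. They also constructed metrics of any finite smoothness, on tori of high dimension, whose stable norm is not differentiable in such a direction. For continuous speeds, Tran and Yu proved the planar differentiability theorem and deduced that the realizable polygons are exactly the symmetric ones with rational vertex directions, \cite{TY}. For continuous speeds and $n\ge3$ we know of no earlier restriction beyond symmetry and convexity, and of no description of the realizable polytopes.

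Our tool has an analogue in the homogenization of fibrous materials. In \cite{Ptashnyk}, following \cite{Briane}, a structure of size $\ve$ with varying fibre direction is replaced by one whose direction is frozen on patches of size $\ve^r$. The patches are separated by cut-off functions of width $\ve^\rho$, where $0<r<\rho<1$. A quantity of size $\ve$ can then be switched from one patch to another at the price of a gradient of order $\ve^{1-\rho}$. We use three similar scales to construct a medium rather than to average one, and we use them along a whole sequence $\ve\to0$ at once.

In this article we settle the realization problem for polytopes. For $n\ge3$, a centrally symmetric polytope is the effective front of a continuous medium if and only if none of its vertices is totally irrational, see Theorem~\ref{polytopes}. The central step is Theorem~\ref{main}. It lifts all lines of a rational hyperplane with directions in a given cone to curves along which one $C^1$ map has rank one. Maps with large sets of degenerate values go back to Whitney and Kaufman, \cite{Whitney35,Kaufman}, and related constructions for minimizing geodesics appear in \cite{BIK,Mather}. Our last correction of the curves is an iteration in the spirit of Alberti's Lusin theorem for gradients, \cite{Alberti}.

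In Section~\ref{Application} we apply Theorem~\ref{main} to prescribe an arbitrary norm on finitely many rational hyperplanes, see Theorem~\ref{realization}. Thus every norm on $\R^{n-1}$ is a section of a stable norm on $\R^n$, and the differentiability theorem of \cite{TY} fails in every dimension $n\ge3$. We also extend the obstruction of \cite{BIK} to continuous metrics, see Theorem~\ref{obstruction}. The realization problem for general convex bodies is not solved here.

\section{Description of effective fronts}\label{Model}

In this article ``periodic'' means $\Z^n$-periodic. A \emph{speed} is a continuous, positive, periodic function $a$ on $\R^n$. The microscopic model is
\[
\partial_tu^\ve+a(z/\ve)\,|\nabla u^\ve|=0\quad\text{in }(0,\infty)\times\R^n .
\]
As $\ve\to0$, its viscosity solutions with fixed uniformly continuous data converge to solutions of $\partial_tu+\overline H(\nabla u)=0$, \cite{LPV,Tran}. The Hamiltonian $\overline H$ is the support function of the \emph{effective front}
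\[
D_a=\{v\in\R^n:\|v\|_a\le1\},\qquad
\|v\|_a=\lim_{s\to\infty}\frac{d_a(0,sv)}s,\qquad
d_a(z,z')=\inf_\gamma\int\frac{|\dot\gamma|}{a(\gamma)}\,dt ,
\]
where the infimum is over Lipschitz curves from $z$ to $z'$. The limit exists by subadditivity and defines a norm, the \emph{stable norm}. We use only this description of $D_a$.

A continuous periodic Riemannian metric $g$ defines a distance $d_g$, a stable norm $\|\cdot\|_g$ and a unit ball $D_g$ in the same way. A speed corresponds to $g=a^{-2}|dz|^2$. Periodicity and the triangle inequality give
\begin{equation}\label{lattice}
d_g(z,z+j)\ge\|j\|_g\qquad\text{for }z\in\R^n,\ j\in\Z^n .
\end{equation}

A \emph{rational hyperplane} is a subspace $j^\perp$ with $j\in\Z^n\setminus\{0\}$. A vector is \emph{totally irrational} if it lies in no rational hyperplane. A \emph{vertex} of a convex body is a boundary point with $n$ linearly independent outer normals. For polytopes this is the usual notion.

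A rational vertex is produced by one closed fast tube. A line with any other direction does not close up in the torus, and it returns arbitrarily near itself. Continuity of $a$ forbids a barrier between two such returns, so the tubes have to be replaced by a finer structure.

\section{Locally-periodic fibre systems}\label{Fibres}

In this section $n\ge3$ and $m=n-1$. We fix a basis $b_0,\dots,b_m$ of $\Z^n$. Let $\ell\in\Z^n$ satisfy $\ell\cdot b_0=1$ and $\ell\cdot b_i=0$ for $i\ge1$, and set
\[
\Sigma_t=\{z:\ell\cdot z=t\},\qquad\Sigma=\Sigma_0,\qquad e=\ell/|\ell|^2 .
\]
For $\omega\in\R^{m-1}$ put $v(\omega)=b_0+\sum_{i=1}^{m-1}\omega_ib_i$, and let
\[
\mathcal V=v\big([0,1)^{m-1}\big),\qquad
\mathcal W=v\big(\{0,1\}^{m-1}\big),\qquad
\Gamma=\Z^n+\bigcup_{w\in\mathcal W}\R w .
\]
The image of $\Gamma$ in the torus is a finite union of closed lines.

Let $X$ be the set of all parametrized lines
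\[
x(t)=tb_0+\sum_{i=1}^m\theta_i(t)b_i,\qquad
\theta_i(t)=\theta_i(0)+t\omega_i\ \ (i<m),\qquad\theta_m\equiv\text{const}\in\Z ,
\]
with $\omega\in[0,1)^{m-1}$. Then $x(t)\in\Sigma_t$, and the velocity of $x$ is $v_x=v(\omega)$. A vector $j\in\Z^n$ acts on $X$ by $x\mapsto x(\cdot-\ell\cdot j)+j$.

Let $\mu^{-1}$ be a large even integer and let $r_0>0$. Both are chosen in Proposition~\ref{curves}. For $k\ge0$ we define
\begin{equation}\label{scales}
\Delta_k=\mu^{k^2},\qquad\tau_k=\Delta_k^{2m},\qquad
r_k=r_0\Delta_k^{2m+1/2},\qquad\delta_k=\Delta_k^{2m+1},\qquad
\hat r_k=2^{k+3}r_k .
\end{equation}
With $\ve=\delta_k$, the lengths $\tau_k$ and $r_k$ are the scales $\ve^r$ and $r_0\ve^\rho$ of the introduction. We shall use that, for every fixed $A>0$,
\begin{equation}\label{separation}
\sum_kA^k\frac{r_k}{\tau_{k+1}}<\infty,\qquad\frac{\delta_k}{r_{k+2}}\to0 .
\end{equation}
Indeed, both quotients are of order $\mu^{k^2/2-O(k)}$.

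Set $S_0=\Z$ and $S_k=\tau_k(\Z+\frac12)$ for $k\ge1$. A \emph{$k$-period} is a closed interval between consecutive points of $S_k$. Since $\tau_k/\tau_{k+1}$ is even, each point of $S_k$ is the midpoint of a $(k+1)$-period. A time $t$ is \emph{$k$-regular} if $\dist(t,S_k)\ge\tau_{k+1}/6$. Every time is $k$-regular or $(k+1)$-regular.

\begin{definition}\label{def}
The \emph{$k$-label} of $x\in X$ at time $s$ is the integer vector $(\lfloor\theta(s)/\delta_k\rfloor,\lfloor\omega/\Delta_k\rfloor)$. Junctions and fibres are defined by induction on $k$.
\begin{itemize}
\item[$\circ$] A \emph{$k$-junction} at $s\in S_k$ is a maximal set of lines that have the same $k$-label at time $s$ and, if $k\ge1$, lie in the same $(k-1)$-fibre over the $(k-1)$-period containing $s$.
\item[$\circ$] A \emph{$k$-fibre} over the $k$-period $[s,s']$ is a non-empty intersection $Q\cap Q'$ of a $k$-junction at $s$ with a $k$-junction at $s'$. It \emph{begins} at $Q$ and \emph{ends} at $Q'$.
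\end{itemize}
\end{definition}

The group $\Z^n$ acts freely, with finitely many orbits, on the junctions and fibres of each level $k$. Since $\tau_k\Delta_k=\delta_k$, two lines $x,x'$ of the same $k$-fibre over $J$ satisfy
\begin{equation}\label{frozen}
|x(t)-x'(t)|\le C\delta_k\quad(t\in J),\qquad|v_x-v_{x'}|\le C\Delta_k .
\end{equation}
Here and below $C$ denotes constants independent of the level, the line and the time.

{\it Example.} For $n=3$ and the standard basis, $X$ consists of all lines with slope in $[0,1)$ in the planes $z_3\in\Z$. A $k$-fibre is a narrow pencil of these lines, followed for a time $\tau_k$. Pencils with different slopes cross each other in the plane. The third dimension will be used to pull them apart to a distance much larger than their width $\delta_k$.

The main result of this section is the following.

\begin{theorem}\label{main}
For every $\eta>0$ there exist a map $U\in C^1(\R^n;\R^n)$ with $U-\mathrm{id}$ periodic, a constant $C$, and $C^1$ curves $\beta_v:\R\to\R^n$, $v\in\mathcal V$, such that for all $v\in\mathcal V$ and $t\in\R$
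\begin{itemize}
\item[$\circ$] $\dist(\beta_v(t),\Gamma)\le\eta$ and $0<|\dot\beta_v(t)|\le C$;
\item[$\circ$] $U(\beta_v(t))=tv$ and $\nabla U(\beta_v(t))=v\otimes\dot\beta_v(t)/|\dot\beta_v(t)|^2$.
\end{itemize}
\end{theorem}

The proof rests on a counting lemma and a routing lemma. The count is where we use that the lines lie in translates of a rational hyperplane: only $m-1$ of the $m$ coordinates $\theta_i$ vary continuously.

\begin{lemma}\label{count}
At most $3^{m(k+1)}$ fibres begin at a given $k$-junction, and at most that many end there. At a given time of $S_{k+1}$, a $k$-fibre contains at most
\[
q_k=3^m\mu^{-(2m^2-2)(2k+1)}
\]
junctions of level $k+1$.
\end{lemma}

\begin{proof}
Consider the lines of a $k$-junction at $s$. For $|t-s|\le\tau_k$, the vectors $(\theta_i(t))_{i<m}$ lie in a cube of side $2\delta_k$, and $\theta_m$ is fixed. Hence these lines have at most $3^{m-1}$ different $k$-labels at time $s\pm\tau_k$. This proves the first claim for $k=0$.

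For $k\ge1$, the junction at time $s\pm\tau_k$ is determined by the label and by the $(k-1)$-fibre at that time. This fibre is either the one at time $s$, or one of the at most $3^{mk}$ fibres attached on the other side of the intervening $(k-1)$-junction. The first claim follows by induction.

The number of $(k+1)$-labels in a $k$-fibre at a given time is at most $(3\delta_k/\delta_{k+1})^{m-1}(\Delta_k/\Delta_{k+1})^{m-1}\le q_k$.
\end{proof}

We write $B_R$ for the closed ball of radius $R$ about the origin in $\Sigma$. A family of points is \emph{$r$-separated} if its mutual distances are at least $r$.

\begin{lemma}\label{route}
There is $c=c(m)\in(0,100^{-m}]$ such that the following holds whenever $1\le q\le c(R/r)^m$.
\begin{itemize}
\item[(a)] The ball $B_{R/4}$ contains $q$ points that are $10r$-separated.
\item[(b)] Let $(p_i)_{i\le q}$ and $(p_i')_{i\le q}$ be $10r$-separated families in $B_{R/2}$. Then there are smooth curves $y_i:[0,1]\to B_R$, $r$-separated at every time, with $y_i=p_i$ on $[0,\frac13]$, $y_i=p_i'$ on $[\frac23,1]$, and $|\dot y_i|\le CqR$.
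\end{itemize}
\end{lemma}

\begin{proof}
For small $c$, comparison of volumes gives (a). It also gives a $10r$-separated family $(p''_i)$ with $0.6R\le|p''_i|\le0.8R$. Note that $r\le R/100$.

Move the points one at a time from $p_i$ to $p''_i$, and then one at a time from $p_i''$ to $p'_i$. During each move the resting points are $10r$-separated and at distance at least $10r$ from both ends of the move. The moving point follows the straight segment, except that each chord of a ball of radius $2r$ about a resting point is replaced by a shortest arc on the boundary sphere. This is possible because $m\ge2$. The path stays in $B_R$ and has length at most $\pi R$. Perform the $2q$ moves during $[0.4,0.6]$ and mollify slightly in time.
\end{proof}

We now give every fibre an axis and pass to the limit of these axes.

\begin{proposition}\label{curves}
Let $\eta>0$. For suitable $r_0$ and $\mu$ there are smooth curves $c_F$, one for each fibre $F$ and defined on its period, and $C^1$ curves $\gamma_x:\R\to\R^n$, $x\in X$, with $c_F(t),\gamma_x(t)\in\Sigma_t$. Both families commute with the action of $\Z^n$, and they have the following properties.
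\begin{itemize}
\item[(a)] We have $\dist(\gamma_x(t),\Gamma)\le\eta$. The derivatives $\dot\gamma_x$ are uniformly bounded and uniformly equicontinuous.
\item[(b)] The axes of the $k$-fibres over a given period are $\hat r_k$-separated at every time.
\item[(c)] Let $x$ belong to the $k$-fibre $F$ over $J$, and let $t\in J$. Then $|\dot\gamma_x(t)-\dot c_F(t)|\le\kappa_k$, where $\kappa_k\to0$. If $t$ is $k$-regular, then $|\gamma_x(t)-c_F(t)|\le2r_k$.
\end{itemize}
\end{proposition}

\begin{proof}
We also give each $k$-junction $Q$ at time $s$ a smooth axis $c_Q(t)\in\Sigma_t$, defined for $|t-s|\le\tau_{k+1}$. For radii $R_k\ge2r_k$ we shall arrange (b) and the following two properties.
\begin{itemize}
\item[(d)] The axes of the $k$-junctions at a given $s\in S_k$ are $4R_k$-separated.
\item[(e)] If $F$ begins or ends at $Q$, then $c_F-c_Q$ is constant on the common domain and has length at most $R_k/4$.
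\end{itemize}
Every choice is made for one representative of each $\Z^n$-orbit and then translated.

{\it Level $0$.} Let $R_0=\min(\eta/5,1/4)$. The $0$-junctions correspond to the points $j\in\Z^n$: the junction $Q_j$ at $s=\ell\cdot j$ consists of the lines with $sb_0+\sum_i\lfloor\theta_i(s)\rfloor b_i=j$. We take $c_{Q_j}(t)=j+(t-s)e$. The $0$-fibres are the non-empty sets $Q_j\cap Q_{j+w}$, $w\in\mathcal W$.

Choose smooth curves $\tilde c_w(t)\in\Sigma_t$, $0\le t\le1$, within $R_0/2$ of $tw$, equal to $te$ near $t=0$ and to $w+(t-1)e$ near $t=1$. Since $m\ge2$, smooth curves in $\Sigma$ have measure zero. Thus for almost all choices of $o_w\in B_{R_0/4}$, the curves $c_w=\tilde c_w+o_w$ satisfy $c_w(t)-c_{w'}(t)\notin\Z^n$ for all $t$ and all $w\ne w'$. The axis of $Q_j\cap Q_{j+w}$ is $j+c_w(t-s)$. We fix $r_0\le R_0/2$ so small that (b) holds for $k=0$. Properties (d) and (e) hold for all small $\mu$.

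{\it Choice of the radii.} For $k\ge1$ put $R_k=B^kr_k$, where $B=B(m)$ is so large that
\begin{equation}\label{pack1}
3^{m(k+1)}\le c\,(R_k/\hat r_k)^m\qquad(k\ge1).
\end{equation}
We have $(r_k/R_{k+1})^m=B^{-m(k+1)}\mu^{-(2m^2+m/2)(2k+1)}$, and $2m^2+m/2>2m^2-2$. Hence we can fix $\mu$ so small that also
\begin{equation}\label{pack2}
q_k':=3^{m(2k+3)}q_k\le c\,(r_k/R_{k+1})^m\qquad(k\ge0).
\end{equation}
In particular $r_k\ge100R_{k+1}$ and $R_{k+1}\ge100\hat r_{k+1}$.

{\it From level $k$ to level $k+1$.} Consider the $(k+1)$-junctions $Q$ at a given time that are contained in a $k$-fibre $F$. By Lemma~\ref{count}, Lemma~\ref{route}(a) and \eqref{pack2}, we can assign to them $10R_{k+1}$-separated vectors $o_Q\in B_{r_k/4}$. We set $c_Q=c_F+o_Q$. Together with (b) at level $k$, this gives (d) at level $k+1$.

By \eqref{pack1} we can assign $10\hat r_{k+1}$-separated vectors $o_G^+\in B_{R_{k+1}/4}$ to the $(k+1)$-fibres $G$ that begin at $Q$. We assign vectors $o_G^-$ in the same way to those that end at $Q$.

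Let $G=Q\cap Q'$ be a $(k+1)$-fibre over $[s,s']$. We define its \emph{host} $P$ and a radius $R$.
\begin{itemize}
\item[$\circ$] If $[s,s']$ contains no point of $S_k$, then $P$ is the $k$-fibre containing $G$, and $R=r_k$.
\item[$\circ$] Otherwise the midpoint of $[s,s']$ belongs to $S_k$. Then $P$ is the $k$-junction at this midpoint that contains $G$, and $R=R_k$.
\end{itemize}
By Lemma~\ref{count}, at most $q_k'$ fibres over $[s,s']$ have the same host. For these fibres put
\[
p_G=c_Q(s)+o_G^+-c_P(s),\qquad p_G'=c_{Q'}(s')+o_G^--c_P(s').
\]
Both families are $10\hat r_{k+1}$-separated. They lie in $B_{R/2}$, where in the second case we use (e). Lemma~\ref{route}(b) with $r=\hat r_{k+1}$ provides curves $y_G$, and we set
\[
c_G(t)=c_P(t)+y_G\big((t-s)/\tau_{k+1}\big).
\]
Fibres with the same host satisfy (b) by construction. Fibres with different hosts satisfy it by (b) or (d) at level $k$. Let $F$ be the $k$-fibre containing $Q$. On the first third of $[s,s']$ the difference $c_F-c_P$ is constant, so
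\begin{equation}\label{third}
c_G=c_F+o_Q+o_G^+\qquad\text{on the first third of }[s,s'].
\end{equation}
The corresponding identity holds on the last third. This gives (e) and completes the induction.

{\it The limit.} Let $\gamma_x^k$ be the axis of the $k$-fibre containing $x$, period by period, taken right-continuous. By (e), it jumps by at most $R_k/2$ at the points of $S_k$, and its piecewise derivative $\dot\gamma_x^k$ is continuous. The construction gives
\begin{equation}\label{steps}
|\gamma_x^{k+1}-\gamma_x^k|\le2R_k,\qquad
|\dot\gamma_x^{k+1}-\dot\gamma_x^k|\le Cq_k'R_k/\tau_{k+1}.
\end{equation}
The numbers $q_k'$ and $B^k$ grow only exponentially, so both bounds are summable by \eqref{separation}. The total jump of $\gamma_x^k$ on a unit interval is at most $R_k/\tau_k\to0$. Hence $\gamma_x^k$ converges uniformly to a $C^1$ curve $\gamma_x$, and $\dot\gamma_x^k\to\dot\gamma_x$ uniformly in $x$ and $t$. This proves the first part of (c). Each level has finitely many orbits of axes, and $|\gamma_x-\gamma_x^0|\le4R_0$, so (a) follows as well.

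Finally, let $t$ be $k$-regular. Then either the host at time $t$ is a fibre, or $t$ lies in an outer third of its $(k+1)$-period and \eqref{third} or its counterpart applies. In both cases $|\gamma_x^{k+1}(t)-\gamma_x^k(t)|\le r_k$. Since $\sum_{i>k}2R_i\le r_k$, the second part of (c) follows from \eqref{steps}.
\end{proof}

Let $K$ be the closure of the union of the curves $\gamma_x$. It is a periodic set. The next lemma shows that the map sending each curve to its line has zero derivative across the curves.

\begin{lemma}\label{jet}
There are $U_0\in C^1(\R^n;\R^n)$ with $U_0-\mathrm{id}$ periodic and a continuous periodic field $\sigma:\R^n\to\Sigma$ such that, for all $x\in X$ and $t\in\R$,
\[
U_0(\gamma_x(t))=x(t),\qquad\nabla U_0(\gamma_x(t))=v_x\otimes\ell,\qquad
\dot\gamma_x(t)=e+\sigma(\gamma_x(t)).
\]
\end{lemma}

\begin{proof}
Suppose that $h=|\gamma_x(t)-\gamma_{x'}(t)|<r_{k+1}$. The time $t$ is $i$-regular for some $i\in\{k,k+1\}$. By Proposition~\ref{curves}(b),(c), lines in different $i$-fibres have curves at distance at least $\hat r_i-4r_i>h$ at this time. So $x$ and $x'$ lie in the same $i$-fibre, and \eqref{frozen} gives
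\[
|x(t)-x'(t)|\le C\delta_k,\qquad|v_x-v_{x'}|\le C\Delta_k,\qquad
|\dot\gamma_x(t)-\dot\gamma_{x'}(t)|\le2\max(\kappa_k,\kappa_{k+1}).
\]
If $h=0$, all three differences vanish. For small $h>0$ we choose $k$ with $r_{k+2}\le h<r_{k+1}$, so that $\delta_k\le(\delta_k/r_{k+2})h$. By \eqref{separation}, uniformly as $h\to0$,
\begin{equation}\label{flat}
|x(t)-x'(t)|=o(h),\qquad|v_x-v_{x'}|+|\dot\gamma_x(t)-\dot\gamma_{x'}(t)|=o(1).
\end{equation}

For $z=\gamma_x(t)$ we may therefore define $f(z)=x(t)$, $L(z)=v_x\otimes\ell$ and $\sigma(z)=\dot\gamma_x(t)-e\in\Sigma$. Let $z'=\gamma_{x'}(t')$. Then $t'-t=\ell\cdot(z'-z)$, and so $|\gamma_{x'}(t)-z|\le C|z'-z|$. By \eqref{flat} and Proposition~\ref{curves}(a), the functions $f$, $L$ and $\sigma$ are uniformly continuous, and
\[
f(z')-f(z)-L(z)(z'-z)=x'(t)-x(t)+(t'-t)(v_{x'}-v_x)=o(|z'-z|)
\]
uniformly. These properties extend by continuity to $K$.

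Whitney's extension theorem, \cite{Whitney34}, states that under these conditions $f$ extends to a $C^1$ map on $\R^n$ with $\nabla f=L$ on $K$. Take $\varphi\in C_0^\infty(\R^n)$ with $\sum_{j\in\Z^n}\varphi(\cdot-j)=1$ and put
\[
U_0(z)=\sum_{j\in\Z^n}\varphi(z-j)\,\big(f(z-j)+j\big).
\]
On $K$ all the maps $f(\cdot-j)+j$ have the same value and derivative as $f$. So $U_0$ has the required properties. We extend $\sigma$ by Tietze's theorem on the torus.
\end{proof}

The kernel of $\nabla U_0$ on $K$ is $\Sigma$, and it remains to make this kernel orthogonal to the curves. For $w\in C^1(\R^n)$, let $\nabla'w$ be the component of $\nabla w$ in $\Sigma$, and write
\[
\dot w=\nabla w\cdot(e+\sigma).
\]
In the following lemma we freeze a field on each fibre and cut it off near the axis.

\begin{lemma}\label{cutoff}
Let $\alpha:\R^n\to\Sigma$ be continuous and periodic, and let $\epsilon>0$. There are a smooth periodic function $w$ and a function $\lambda:\R^n\to[0,1]$, equal to $1$ on $K$, such that
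\[
|w|\le\epsilon,\qquad|\dot w|\le\epsilon,\qquad|\nabla'w-\lambda\alpha|\le\epsilon\qquad\text{in }\R^n .
\]
\end{lemma}

\begin{proof}
Let $k$ be large. Choose a smooth $1$-periodic function $\phi_k:\R\to[0,1]$ with $|\phi_k'|\le C/\tau_{k+1}$, equal to $0$ where $\dist(t,S_k)\le\tau_{k+1}/6$ and to $1$ where $\dist(t,S_k)\ge\tau_{k+1}/4$. Put $\phi_{k+1}=1-\phi_k$. For $i=k,k+1$, the support of $\phi_i$ consists of $i$-regular times.

Let $\chi_i:\Sigma\to[0,1]$ be a smooth logarithmic cut-off. It equals $1$ on $B_{3r_i}$, vanishes outside $B_{\hat r_i/4}$, and satisfies $|y|\,|\nabla\chi_i(y)|\le C/k$. For a fibre $F$, let $\alpha_F$ be the value of $\alpha\circ c_F$ at the midpoint of its period. With $t=\ell\cdot z$, define
\[
w(z)=\sum_{i=k}^{k+1}\sum_F\phi_i(t)\,\chi_i(z-c_F(t))\,\alpha_F\cdot(z-c_F(t)),\qquad
\lambda(z)=\sum_{i=k}^{k+1}\sum_F\phi_i(t)\,\chi_i(z-c_F(t)).
\]
Here $F$ runs over the $i$-fibres whose period contains $t$. Both functions are smooth, because $\phi_i$ vanishes near $S_i$, and they are periodic. By Proposition~\ref{curves}(b), at most one $F$ contributes for each $i$. Hence $0\le\lambda\le1$, and by (c) we have $\lambda=1$ on $K$.

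Let $w_F$ denote one term of $w$. Below, $o(1)$ refers to $k\to\infty$ and is uniform in $F$ and $z$. The support of $w_F$ has diameter $o(1)$, so $w_F=o(1)$ and $\alpha_F=\alpha+o(1)$ there. Moreover,
\[
\nabla'w_F=\phi_i\chi_i\alpha_F+O(1/k).
\]
Summation gives $w=o(1)$ and $\nabla'w=\lambda\alpha+o(1)$.

The derivative of $z-c_F(\ell\cdot z)$ in the direction $\dot c_F(t)$ vanishes. Therefore, by \eqref{separation},
\[
|\nabla w_F\cdot\dot c_F(t)|\le C\hat r_i/\tau_{k+1}=o(1).
\]
For $x\in F$ and $z$ in the support of $w_F$, Proposition~\ref{curves}(c) gives $z=\gamma_x(t)+o(1)$ and $\dot c_F(t)=\dot\gamma_x(t)+o(1)$. Thus $e+\sigma(z)-\dot c_F(t)$ is a vector of $\Sigma$ of length $o(1)$. Since $\nabla'w_F$ is bounded, $\dot w_F=o(1)$.
\end{proof}

Now we can prove the main result of this section.

\begin{proof}[Proof of Theorem \ref{main}]
We apply Proposition~\ref{curves} with $\eta/2$ and look for a small periodic $C^1$ function $w$ such that
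\begin{equation}\label{orth}
\nabla'w=-\frac{\sigma}{|e|^2(1+\dot w)}\qquad\text{on }K .
\end{equation}
Let $0<\epsilon\le1/4$ and $\epsilon_j=2^{-j}\epsilon$. Start with $w_0=0$ and $\alpha_0=-\sigma/|e|^2$. Given $w_j$ and $\alpha_j$, let $\zeta_j$ and $\lambda_j$ be the functions given by Lemma~\ref{cutoff} for $\alpha_j$ and $\epsilon_j$. Set $w_{j+1}=w_j+\zeta_j$ and
\[
\alpha_{j+1}=-\frac{\sigma}{|e|^2(1+\dot w_{j+1})}-\nabla'w_{j+1}\qquad\text{on }K .
\]
We have $|\dot w_j|\le2\epsilon\le1/2$ for all $j$. Therefore, on $K$,
\[
|\alpha_{j+1}|\le|\alpha_j-\nabla'\zeta_j|+4|e|^{-2}|\sigma|\,|\dot\zeta_j|\le C\epsilon_j ,
\]
where $C$ is independent of $j$ and $\epsilon$. We extend $\alpha_{j+1}$ to a continuous periodic field with the same bound and continue.

For $j\ge1$ we obtain $|\nabla'\zeta_j|+|\dot\zeta_j|\le C\epsilon_j$ in $\R^n$, and hence $|\nabla\zeta_j|\le C\epsilon_j$. So $w_j$ converges in $C^1$ to a solution $w$ of \eqref{orth} with $|w|\le2\epsilon$. The first term $\zeta_0$ has a large gradient, but it contributes with a favourable sign:
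\[
\nabla w\cdot e=\dot w-\sigma\cdot\nabla'w\ge\lambda_0\frac{|\sigma|^2}{|e|^2}-C\epsilon\ge-C\epsilon\qquad\text{in }\R^n .
\]
Fix $\epsilon$ with $C\epsilon<1$ and $2\epsilon|e|\le\eta/2$. The map $\Psi(z)=z+w(z)e$ is then an increasing bijection of each line parallel to $e$, with Jacobian $1+\nabla w\cdot e>0$. Thus $\Psi$ is a $C^1$ diffeomorphism of $\R^n$ that commutes with integer translations.

For $v\in\mathcal V$, the line $x(t)=tv$ belongs to $X$. We set
\[
U=U_0\circ\Psi^{-1},\qquad\beta_v=\Psi\circ\gamma_x .
\]
The first assertion of the theorem holds, and $U(\beta_v(t))=tv$. Along $\gamma_x$ we have
\[
\dot\beta_v=(1+\dot w)e+\sigma,\qquad\nabla\Psi\,y=y+(\nabla'w\cdot y)e\quad(y\in\Sigma).
\]
These two vectors are orthogonal by \eqref{orth}. Hence $\nabla\Psi\,\Sigma=\dot\beta_v^{\perp}$. By Lemma~\ref{jet}, $\nabla U(\beta_v)$ vanishes on this hyperplane, and it maps $\dot\beta_v$ to $v$. This is the stated formula for $\nabla U$.
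\end{proof}

\section{Realization of effective fronts}\label{Application}

We return to the problem of Section~\ref{Model}. Let $n\ge3$, let $N$ be a norm on $\R^n$, and let finitely many rational hyperplanes be given.

Let $H$ be one of them, and fix a basis of the lattice $H\cap\Z^n$. Divide a non-zero vector of $H$ by its coordinate of largest modulus. After reordering the basis, the result is $b_0+\sum_{i=1}^{n-2}\omega_ib_i$ with $|\omega_i|\le1$. Replacing $b_0$ by $b_0+\sum_i\lfloor\omega_i\rfloor b_i$, we may assume that $\omega_i\in[0,1)$. Only finitely many bases arise in this way, and each extends to a basis of $\Z^n$. Thus there are finitely many sets $\mathcal V_1,\dots,\mathcal V_l$ as in Section~\ref{Fibres} such that every vector of the given hyperplanes is a real multiple of an element of some $\mathcal V_i$.

The corresponding sets $\Gamma_i$ are finite unions of closed lines in the torus. Since $n\ge3$, for almost all $z_1,\dots,z_l$ the sets $z_i+\Gamma_i$ are disjoint. Choose $\eta$ smaller than a quarter of their mutual distances, and apply Theorem~\ref{main} to obtain maps $U_i$ and curves $\beta_{i,v}$. Let $(\varphi_i)$ be a smooth periodic partition of unity with $\varphi_i=1$ on the $2\eta$-neighbourhood of $z_i+\Gamma_i$. We put
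\[
U(z)=\sum_{i=1}^l\varphi_i(z)U_i(z-z_i),\qquad
h(z)=\max_{|\xi|=1}N(\nabla U(z)\xi).
\]
Then $U-\mathrm{id}$ is periodic, and $h$ is continuous and periodic. Along a curve $\beta=z_i+\beta_{i,v}$, $v\in\mathcal V_i$, Theorem~\ref{main} gives
\begin{equation}\label{along}
U(\beta(t))=tv,\qquad h(\beta(t))=\frac{N(v)}{|\dot\beta(t)|}\ge h_0 ,
\end{equation}
with $h_0>0$ independent of $i$, $v$ and $t$. We define the speed
\[
a=\frac1{\max(h,h_0)} .
\]

Since $N(\nabla U\xi)\le|\xi|/a$, integration along curves gives $N(U(z')-U(z))\le d_a(z,z')$. As $U-\mathrm{id}$ is bounded, it follows that $N\le\|\cdot\|_a$. Conversely, \eqref{along} shows that $\beta(t)-tv$ is bounded and that $|\dot\beta|/a(\beta)=N(v)$. Hence $d_a(0,tv)\le tN(v)+C$ for $t>0$, and $\|v\|_a\le N(v)$ for all $v\in\mathcal V_i$.

If the extreme points of $\{N\le1\}$ lie in the given hyperplanes, they belong to the convex set $D_a\subset\{N\le1\}$, and the two bodies coincide. Thus we have proved the following.

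\begin{theorem}\label{realization}
Let $n\ge3$, let $N$ be any norm on $\R^n$, and let $H_1,\dots,H_p$ be rational hyperplanes. There is a continuous periodic speed $a$ such that
\[
\|\cdot\|_a\ge N\ \text{ in }\R^n,\qquad\|\cdot\|_a=N\ \text{ on }H_1\cup\dots\cup H_p .
\]
In particular, every convex body symmetric about the origin whose extreme points lie in finitely many rational hyperplanes is an effective front.
\end{theorem}

Now we show that the hyperplanes cannot be dispensed with. For sufficiently smooth metrics the next statement is in \cite{BIK}, and for $n=2$ it is the theorem of \cite{TY}. As in \cite{BIK}, we compare the calibrating functions of different normals. Here the only regularity needed comes from Rademacher's theorem.

\begin{theorem}\label{obstruction}
Let $n\ge2$ and let $g$ be a continuous periodic Riemannian metric on $\R^n$. Then no vertex of $D_g$ is totally irrational.
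\end{theorem}

\begin{proof}
Suppose that $v$ is a totally irrational vertex. There are linearly independent $p_1,\dots,p_n$ with $p_i\cdot v=\|v\|_g=1$ and $p_i\cdot z\le\|z\|_g$ for all $z$. By \eqref{lattice}, the functions
\[
u_i(z)=\inf_{j\in\Z^n}\big(p_i\cdot j+d_g(j,z)\big)
\]
are finite. They are $1$-Lipschitz for $d_g$, and $u_i(z)-p_i\cdot z$ is periodic. Call a curve $\gamma:\R\to\R^n$ \emph{calibrated} if it is $1$-Lipschitz for $d_g$ and
\[
u_i(\gamma(t))-u_i(\gamma(0))=t\qquad\text{for all }i\text{ and }t .
\]

Calibrated curves exist. Indeed, let $\gamma_s$ be a shortest path from $0$ to $sv$, parametrized by length. Its length is $s+o(s)$. Each function $t-u_i(\gamma_s(t))$ is non-decreasing, and its total increase is $o(s)$. Hence, for each fixed $T$, there is a subinterval of length $2T$ on which the sum of these functions increases by $o(1)$ as $s\to\infty$. Translate the midpoints of these arcs into the unit cube by integer vectors. The Arzel\`a--Ascoli theorem, applied as $s\to\infty$ and then $T\to\infty$, gives a calibrated curve. The same theorem shows that the union $M$ of all calibrated curves is closed. It is also periodic.

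Define the Lipschitz map $W:\R^n\to\R^n$ by $p_i\cdot W=u_i$. Then $W-\mathrm{id}$ is periodic, so $W(M)$ is closed and periodic. Along a calibrated curve we have $W(\gamma(t))=W(\gamma(0))+tv$. By Kronecker's theorem, $\R v+\Z^n$ is dense. Therefore
\begin{equation}\label{onto}
W(M)=\R^n .
\end{equation}

Let $z=\gamma(0)\in M$ be a point at which all $u_i$ are differentiable, where $\gamma$ is calibrated. Since $g$ is continuous, each differential $du_i(z)$ has norm at most $1$ for $g(z)$. For the same reason, the quotients $(\gamma(t)-z)/t$ have, as $t\downarrow0$, a limit point $\xi$ with $|\xi|_{g(z)}\le1$. Calibration gives $du_i(z)\xi=1$. By the equality case of the Cauchy--Schwarz inequality, $du_i(z)=g(z)(\xi,\cdot)$ for every $i$. So $\nabla W(z)$ has rank one.

By Rademacher's theorem, $\det\nabla W=0$ almost everywhere on $M$. The area formula for Lipschitz maps, \cite{EG}, gives $|W(M)|\le\int_M|\det\nabla W|\,dz=0$. This contradicts \eqref{onto}.
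\end{proof}

A polytope has finitely many extreme points, and all of them are vertices. Combining Theorems~\ref{realization} and~\ref{obstruction}, we obtain the classification.

\begin{theorem}\label{polytopes}
Let $n\ge3$, and let $P=-P$ be a convex polytope in $\R^n$ with non-empty interior. The following are equivalent:
\begin{itemize}
\item[$\circ$] $P=D_a$ for some continuous periodic speed $a$;
\item[$\circ$] $P=D_g$ for some continuous periodic Riemannian metric $g$;
\item[$\circ$] the coordinates of each vertex of $P$ are linearly dependent over $\mathbb Q$.
\end{itemize}
\end{theorem}

For $n=2$ the last condition says that the vertices have rational directions, which is the criterion of \cite{TY}. Thus one criterion holds in all dimensions. For $n\ge3$ it is strictly weaker than rationality of the directions.

\begin{corollary}\label{sections}
Let $n\ge3$.
\begin{itemize}
\item[(a)] Every norm on $\R^{n-1}\times\{0\}$ is the restriction of $\|\cdot\|_a$ for some continuous periodic speed $a$ on $\R^n$.
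\item[(b)] There is a continuous periodic speed on $\R^n$ whose stable norm is not differentiable at some totally irrational vector.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), extend the norm to $\R^n$ and apply Theorem~\ref{realization}. For (b), consider
\[
N(z)=|z_1|+|z_2-\sqrt2\,z_1|+|z_3|+\dots+|z_n| .
\]
Its unit ball has the vertices $\pm(e_1+\sqrt2\,e_2),\pm e_2,\dots,\pm e_n$, where $(e_i)$ is the standard basis. Each of them has a vanishing coordinate, so $N=\|\cdot\|_a$ for some speed $a$ by Theorem~\ref{polytopes}. The norm $N$ is not differentiable at $(1,\sqrt2,z_3,\dots,z_n)$, and this vector is totally irrational for almost all $z_3,\dots,z_n$.
\end{proof}

\section{Conclusion}

We have characterized the polytopes that occur as effective fronts of continuous periodic media, and shown that the sections of an effective front by a rational hyperplane are subject to no restriction when $n\ge3$. Both halves of the characterization come from one comparison of dimensions. The lines of a rational hyperplane meet a cross-section of the torus in a set of dimension $n-2$, while the cross-section has dimension $n-1$. This leaves room to separate fibres of width $\ve$ by a distance $\ve^\rho$ with $\rho<1$, as the construction requires. A totally irrational line fills the cross-section, and the area formula shows that no such room exists.

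Two questions remain. Our results do not decide which bodies are realizable when some extreme points are totally irrational but none of these is a vertex, as happens for smooth strictly convex bodies. Moreover, our speeds are only continuous, and we do not determine which of the polytopes in Theorem~\ref{polytopes} are effective fronts of smooth media.

\begin{thebibliography}{99}

\bibitem{Alberti} G.~Alberti, A Lusin type theorem for gradients, {\it J. Funct. Anal.} 100 (1991), 110--118.

\bibitem{BB} I.~Babenko and F.~Balacheff, Sur la forme de la boule unit\'e de la norme stable unidimensionnelle, {\it Manuscripta Math.} 119 (2006), 347--358.

\bibitem{Bangert} V.~Bangert, Geodesic rays, Busemann functions and monotone twist maps, {\it Calc. Var. Partial Differential Equations} 2 (1994), 49--63.

\bibitem{Briane} M.~Briane, Homogenization of a non-periodic material, {\it J. Math. Pures Appl.} 73 (1994), 47--66.

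\bibitem{BIK} D.~Burago, S.~Ivanov and B.~Kleiner, On the structure of the stable norm of periodic metrics, {\it Math. Res. Lett.} 4 (1997), 791--808.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Hedlund} G.~A. Hedlund, Geodesics on a two-dimensional Riemannian manifold with periodic coefficients, {\it Ann. of Math.} 33 (1932), 719--739.

\bibitem{JTY} W.~Jing, H.~V. Tran and Y.~Yu, Effective fronts of polytope shapes, {\it Minimax Theory Appl.} 5 (2020), 347--360.

\bibitem{Jotz} M.~Jotz, Hedlund metrics and the stable norm, {\it Differential Geom. Appl.} 27 (2009), 543--550.

\bibitem{Kaufman} R.~Kaufman, A singular map of a cube onto a square, {\it J. Differential Geom.} 14 (1979), 593--594.

\bibitem{LPV} P.-L. Lions, G.~Papanicolaou and S.~R.~S. Varadhan, Homogenization of Hamilton--Jacobi equations, unpublished manuscript, 1987.

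\bibitem{Mather} J.~N. Mather, Examples of Aubry sets, {\it Ergodic Theory Dynam. Systems} 24 (2004), 1667--1723.

\bibitem{Ptashnyk} M.~Ptashnyk, Two-scale convergence for locally periodic microstructures and homogenization of plywood structures, {\it Multiscale Model. Simul.} 11 (2013), 92--117; arXiv:1105.0349.

\bibitem{Tran} H.~V. Tran, {\it Hamilton--Jacobi Equations: Theory and Applications}, Graduate Studies in Mathematics 213, Amer. Math. Soc., 2021.

\bibitem{TY} H.~V. Tran and Y.~Yu, Differentiability of effective fronts in the continuous setting in two dimensions, {\it Int. Math. Res. Not.} (2024).

\bibitem{Whitney34} H.~Whitney, Analytic extensions of differentiable functions defined in closed sets, {\it Trans. Amer. Math. Soc.} 36 (1934), 63--89.

\bibitem{Whitney35} H.~Whitney, A function not constant on a connected set of critical points, {\it Duke Math. J.} 1 (1935), 514--517.

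\end{thebibliography}

\end{document}
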